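# The Final States of the Eckhaus Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Ginzburg-Landau equation $\partial_tu=\partial_x^2u+u-u|u|^2$, we ask which stable plane waves can be reached from arbitrarily small periodic perturbations of an unstable one, of wave-number $q_0$. We prove that *every* Eckhaus stable wave is reached if $q_0>7/(5\sqrt3)\approx0.808$, and we give an explicit interval of final wave-numbers whenever $q_0>\sqrt{2/5}$. We also extend the convergence theorem of Eckmann, Gallay and Wayne to the whole parameter region they conjectured. That region is the first of infinitely many in which the unstable wave has a heteroclinic orbit to each stable wave of lower energy. Finally, we carry the transitions over to the Swift-Hohenberg equation, with convergence as $t\to\infty$.

## 1. Introduction

A periodic pattern whose wavelength is too far from the preferred one is unstable, and it relaxes through phase slips to another pattern. The onset of this process is a linear problem. Its outcome is a global one, about which little has been proved. We study it for the Ginzburg-Landau (GL) equation

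$$\partial_tu=\partial_x^2u+u-u|u|^2,\qquad u(x,t)\in\mathbf C.\tag{1.1}$$

The plane waves $s_q(x)=\sqrt{1-q^2}\,e^{iqx}$ are Eckhaus stable for $q^2\le1/3$. If $q_0>1/\sqrt3$, then $s_{q_0}$ is unstable to the sideband $e^{i(q_0-\delta)x}$ for

$$0<\delta<\delta_c(q_0)=\sqrt{6q_0^2-2}.$$

Eckmann, Gallay and Wayne [EGW] proved that this sideband drives the solution to $s_{q_0-\delta}$ when $1<\delta<\delta_c$, and they conjectured the same for $q_0\le\delta<\delta_c$. Their method requires that only one stationary state have lower energy than $s_{q_0}$. It yields only final wave-numbers $q<q_0-1$, for which the direction of winding is reversed. The fastest growing sideband, in contrast, has $q_0-\delta>0$, and the simulations of [Tr] end near that value.

The stationary solutions have since been classified completely [KMY, GH], and the attractor on a periodic domain has been described at the level of Morse sets [MM]. For transitions between individual plane waves, I know of no result beyond [EGW]. Asch, Avery, Cortez and Scheel [AACS, Section 2.2] discuss this gap and adopt the connections they need as a hypothesis.

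The main result of this paper, Theorem 3.5, allows arbitrarily many competing stable states. It implies that if

$$\frac7{5\sqrt3}<q_0<1,\tag{1.2}$$

then *for every $q\in[-1/\sqrt3,1/\sqrt3]$ there are arbitrarily small periodic perturbations of $s_{q_0}$ which converge to $s_q$*, up to a phase. Condition (1.2) says exactly that the interval $(q_0-\delta_c,q_0)$ of unstable sidebands contains the whole stable band.

Two further results lead up to this one. Theorem 3.1 proves the conjecture of [EGW]. Theorem 3.2 treats the regions

$$\mathcal E_M=\Big\{(q_0,\delta)\ \Big|\ \tfrac1{\sqrt3}<q_0<1,\ \ \frac{2q_0}{M+1}\le\delta<\frac{\delta_c(q_0)}M\Big\},\qquad M=1,2,\dots\tag{1.3}$$

In $\mathcal E_M$ there are $M$ plane waves of lower energy, and we obtain a heteroclinic orbit to each stable one.

The proof of Theorem 3.5 passes through an intermediate stationary state which is nearly real. A Borsuk-Ulam argument connects $s_{q_0}$ to this state. A second one, applied after enlarging the period, connects it to the prescribed wave. Topological arguments on the unstable sphere go back to Brunovský and Fiedler [BF] for scalar equations, where differences of solutions have a Sturm property. That property is not available here, and we count dimensions instead. We do use the zeros of the real projections of a single solution, an idea related to Büger's torsion numbers [Bü].

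Section 4 deals with the Swift-Hohenberg equation. In [EGW] the transition was followed there for a finite time only, whereas we obtain convergence to the final roll.

These theorems show which final states occur, not which are typical. For $q_0\le7/(5\sqrt3)$ the interval we obtain is not claimed to be optimal.

## 2. The Ginzburg-Landau Equation

Fix $q_0$ and $\delta>0$, and put $L=2\pi/\delta$. We call the numbers $q_n=q_0-n\delta$ *lattice points*, and we write $d(\sigma)$ for the number of lattice points in $[-\sigma,\sigma]$. Let $\mathcal U=\mathcal U_{q_0,\delta}$ be the real Hilbert space of $H^1_{\rm loc}$ functions

$$u(x)=\sum_{n\in\mathbf Z}u_ne^{iq_nx},\qquad\text{that is,}\quad u(x+L)=e^{iq_0L}u(x).$$

Note that $\mathcal U_{q_0,\delta}\subset\mathcal U_{q_0,\delta/N}$ for all integers $N\ge1$. Eq.(1.1) defines a smooth semiflow $F_t$ on $\mathcal U$, compact for $t>0$. It is the $L^2$ gradient flow of

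$$H(u)=\frac1L\int_0^L\Big(\tfrac12|u'|^2-\tfrac12|u|^2+\tfrac14|u|^4\Big)dx.$$

It commutes with phase rotations and translations. These form a torus $G$, acting by

$$u_n\mapsto e^{i(\alpha+n\beta)}u_n,\qquad(\alpha,\beta)\in G=(\mathbf R/2\pi\mathbf Z)^2.$$

The Hessian at a stationary solution $u$ is given by the form

$$Q(w)=\int_0^L\Big(|w'|^2+(|u|^2-1)|w|^2+2(\operatorname{Re}\bar uw)^2\Big)dx.$$

We denote by $\iota(u)$ its number of *non-positive* eigenvalues. We write $\dim X\le k$ if $X$ is covered by countably many Lipschitz images of subsets of $\mathbf R^k$. Three standard facts will be used.

**(F1)** The $\omega$-limit set $\Omega$ of a compact set $\Sigma$ is compact, satisfies $F_t\Omega=\Omega$, and attracts $\Sigma$ uniformly.

**(F2)** Since $H$ is analytic, every orbit converges to a stationary solution as $t\to\infty$. Every bounded complete orbit also does so as $t\to-\infty$ [Si].

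**(F3)** Backward orbits which stay near a stationary solution $u$ lie in a local center-unstable manifold of dimension $\iota(u)$ [He]. Covering $Gu$ by finitely many such neighborhoods, we see that the orbits which converge backward to a point of $Gu$ form a set of dimension at most $\iota(u)$.

**Plane waves.** For a lattice point $q\in(-1,1)$ we have $H(s_q)=h(q)=-\frac14(1-q^2)^2$. On perturbations $e^{iqx}(Ae^{-i\ell x}+\bar Be^{i\ell x})$ with $\ell=k\delta>0$, the Hessian is

$$\begin{pmatrix}\ell^2-2q\ell+a&a\\a&\ell^2+2q\ell+a\end{pmatrix},\qquad a=1-q^2.\tag{2.1}$$

Its trace is positive and its determinant is $\ell^2(\ell^2+2-6q^2)$. For $\ell=0$ the eigenvalues are $0$ and $2a$. Hence

$$\iota(s_q)=1+2\,\#\{k\ge1\mid k^2\delta^2\le6q^2-2\}.\tag{2.2}$$

We call $s_q$ *stable in $\mathcal U$* if $\delta^2>6q^2-2$, which always holds if $q^2\le1/3$. The circle $Gs_q$ is then asymptotically stable, and its basin $\mathcal B(q)$ is open and $G$-invariant.

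**Mixed modes.** These are the stationary solutions with periodic, non-constant modulus. We use their classification in [GH, Section 2, especially Propositions 2.1 and 2.7]. The first integrals

$$J=\operatorname{Im}\bar uu',\qquad E=\tfrac12|u'|^2+\tfrac12|u|^2-\tfrac14|u|^4$$

of a mixed mode range over a bounded open set $D$, and they determine it up to phase and translation. The bounded solutions with $(J,E)\in\partial D$ are zero, plane waves, or homoclinic to plane waves.

Let $T$ be the minimal period of $|u|$. If $J\neq0$, let $\Phi$ be the increase of the phase over this period, and set $\Psi=\Phi-\pi\operatorname{sign}J$. If $J=0$, then $u$ is real up to a phase, $u(x+T)=-u(x)$, and we set $\Psi=0$. Then $\Psi$ has the sign of $J$, and $(J,E)\mapsto(T,\Psi)$ is a diffeomorphism from $D$ onto

$$\Big\{T>\pi,\ \ |\Psi|<\sqrt{(T^2+2\pi^2)/3}-\pi\Big\}.$$

Put $\Delta=2\pi/T$. Define the *wave-number* by $q=\Phi/T$, or by $q=\pm\pi/T$ if $J=0$. The classification says that, up to symmetry, there is exactly one mixed mode $m_{q,\Delta}$ for each pair with

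$$0<\Delta\le2|q|,\qquad 6q^2-2<\Delta^2.\tag{2.3}$$

When $\Delta=2|q|$, both signs of $q$ give the same real solution. Eq.(2.3) forces $|q|<1$ and $\Delta<2$.

The mode $m_{q,\Delta}$ lies in $\mathcal U$ if and only if $q$ is a lattice point and $\Delta/\delta$ is an integer. In that case

$$q\ \text{ and }\ q-\Delta\operatorname{sign}q\ \text{ are distinct lattice points in }[-|q|,|q|].\tag{2.4}$$

In particular, $\mathcal U$ contains finitely many $G$-orbits of stationary solutions. The following three lemmas are proved in the Appendix.

**Lemma 2.1.** *(a) If $|q'|\le|q|$ and $\Delta'<\Delta$, then $H(m_{q',\Delta'})<H(m_{q,\Delta})$.*

*(b) If $q^2>1/3$, then $H(m_{q,\Delta})>h(q)$.*

**Lemma 2.2.** *(a) A non-zero stationary solution in $\mathcal U$ with wave-number $q$ has $\iota\le2d(|q|)-1$.*

*(b) A mixed mode with $\Delta=k\delta$ has $\iota\le2k+2$.*

*(c) The kernel of the Hessian at a mixed mode $m$ is spanned by $im$ and $m'$.*

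**Lemma 2.3.** *Let $\Sigma\subset\{H<0\}$ be a compact set of functions whose frequencies $q_n$ all lie in $[-\sigma,\sigma]$. Then every stationary solution in $\omega(\Sigma)$ is non-zero and has $|q|\le\sigma$.*

We call a mixed mode $m_{q,\Delta}\in\mathcal U$ *saturated* if $2|q|-\Delta<\delta$. Equivalently, $\Delta=(d(|q|)-1)\delta$.

**Corollary 2.4.** *Let $m=m_{q,\Delta}$ be saturated, and let $u\notin Gm$ be a non-zero stationary solution with wave-number $|q'|\le|q|$. Then $\iota(u)\le2d(|q|)-2$. Moreover, either $H(u)<H(m)$ or $u$ is a plane wave which is stable in $\mathcal U$.*

**Proof.** Put $d=d(|q|)$. If $u=m_{q',\Delta'}$, Eq.(2.4) gives $\Delta'\le\Delta$. Equality would make the two points in Eq.(2.4) the same for $u$ and $m$, so that $u\in Gm$. Thus $\Delta'\le(d-2)\delta$, and Lemmas 2.2(b) and 2.1(a) apply.

If $u$ is a plane wave, then $6q'^2-2<\Delta^2$, and Eq.(2.2) gives $\iota(u)\le2d-3$. If it is not stable, then $q^2\ge q'^2>1/3$, and $h(q')\le h(q)<H(m)$ by Lemma 2.1(b). ∎

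## 3. The Eckhaus Instability

We begin with what the energy alone can decide.

**Theorem 3.1.** *Let $1/\sqrt3<q_0\le1$ and $0<\delta<\delta_c(q_0)$. Suppose that $u\in\mathcal U$ satisfies $H(u)<h(q_0)$, or that $u=s_{q_0}+\varepsilon e^{iq_1x}$ with $\varepsilon\ne0$ small. Then $F_tu$ converges to a non-zero stationary solution with $|q|<q_0$. If $\delta\ge q_0$, the limit is $e^{i\varphi}s_{q_1}$ for some $\varphi$.*

**Proof.** By Lemma 2.1(b), every stationary solution with $|q|\ge q_0$ has energy at least $h(q_0)$. So does zero. With (F2), this gives the first assertion when $H(u)<h(q_0)$. If $\delta\ge q_0$, then $q_1$ is the only lattice point in $(-q_0,q_0)$, so Eq.(2.4) excludes mixed modes.

For the second kind of data, Eq.(2.1) shows that $e^{iq_1x}$ has a non-zero unstable component. Its linearized evolution $w(t)$ therefore has $Q(w(t))<0$ at some fixed time $t$. Then

$$H(F_tu)=h(q_0)+\frac{\varepsilon^2}{2L}Q(w(t))+\mathcal O(\varepsilon^3)<h(q_0),$$

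and the first case applies. ∎

For $\delta<q_0$ there are several candidates for the limit. The next three statements deal with this situation, and their proofs are postponed.

**Theorem 3.2.** *Let $(q_0,\delta)\in\mathcal E_M$.*

*(a) If $1\le j\le M$ and $s_{q_j}$ is stable in $\mathcal U$, there is a heteroclinic orbit from $s_{q_0}$ to $Gs_{q_j}$.*

*(b) If $M\ge2$ and $\Delta=(M-1)\delta$ satisfies $\Delta^2>6q_M^2-2$, there is a heteroclinic orbit from $s_{q_0}$ to $Gm_{q_M,\Delta}$.*

**Proposition 3.3.** *Let $m=m_{q,\Delta}\in\mathcal U$ be saturated. If $|q_j|\le|q|$ and $s_{q_j}$ is stable in $\mathcal U$, there is a heteroclinic orbit from $Gm$ to $Gs_{q_j}$.*

**Lemma 3.4.** *Suppose that a mixed mode $m$ has a heteroclinic orbit to $Gs_q$, where $s_q$ is stable in $\mathcal U$. Then every point whose orbit converges to $Gm$ lies in the closure of $\mathcal B(q)$.*

We write $q_0\rightsquigarrow q$ if, for some $\delta>0$, the wave $s_q$ belongs to $\mathcal U_{q_0,\delta}$, is stable there, and $s_{q_0}\in\overline{\mathcal B(q)}$. Every neighborhood of $s_{q_0}$ then contains a non-empty open set of data whose solutions converge uniformly to $s_q$, up to a phase. Since the winding changes, these solutions undergo phase slips.

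**Theorem 3.5.** *Let $\sqrt{2/5}<q_0<1$, and let $M\ge1$ be any integer with $2Mq_0<(M+1)\,\delta_c(q_0)$. Then $q_0\rightsquigarrow q$ for every $q$ such that*

$$q^2\le\frac13,\qquad q_0-\delta_c(q_0)<q\le\frac{M-1}{M+1}\,q_0.$$

*In particular, if $q_0>7/(5\sqrt3)$, then $q_0\rightsquigarrow q$ for every $q\in[-1/\sqrt3,1/\sqrt3]$.*

**Proof.** If $q\le0$, apply Theorem 3.1 with $\delta=q_0-q$. Assume now $q>0$, so that $M\ge2$. We look for a mixed mode which is saturated in a space large enough to contain $s_q$. Set

$$\delta_*=\frac{2q_0}{M+1},\qquad\sigma_*=\frac{M-1}{M+1}q_0,\qquad r=\frac{q_0-q}{\delta_*}\ge1.$$

Given $0<\eta<1/(M+1)$, there are positive integers $N,j$ with $0\le Nr-j<\eta$. This is obvious for rational $r$, and it follows from the density of $Nr$ modulo 1 otherwise. Define

$$\delta'=\frac{q_0-q}j,\qquad\delta=N\delta',\qquad\sigma=M\delta-q_0,\qquad\Delta=(M-1)\delta.$$

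Then $\delta-\delta_*=\delta'(Nr-j)/r\in[0,\eta\delta')$. Consequently $\sigma\ge\sigma_*\ge q$, and

$$0\le2\sigma-\Delta=(M+1)(\delta-\delta_*)<\delta'.\tag{3.1}$$

As $\eta\to0$ we have $\delta\to\delta_*$, $\sigma\to\sigma_*$ and $\Delta\to2\sigma_*$. Since $M\delta_*<\delta_c$ and $\sigma_*<1$, we can fix $\eta$ so that $(q_0,\delta)\in\mathcal E_M$ and $\Delta^2>6\sigma^2-2$.

Theorem 3.2(b), applied in $\mathcal U_{q_0,\delta}$, gives an orbit from $s_{q_0}$ to $Gm$, where $m=m_{-\sigma,\Delta}$. This orbit also lies in the larger space $\mathcal U_{q_0,\delta'}$. There $m$ is saturated, by Eq.(3.1), and $q=q_0-j\delta'$ is a lattice point with $|q|\le\sigma$. Proposition 3.3 connects $Gm$ to $Gs_q$. By Lemma 3.4, the whole orbit from $s_{q_0}$ to $Gm$ lies in $\overline{\mathcal B(q)}$, and hence so does $s_{q_0}$.

For the last assertion take $M=6$. The hypothesis $12q_0<7\delta_c$ is equivalent to $q_0^2>49/75$. It implies $5q_0/7>1/\sqrt3$ and $q_0-\delta_c<-5q_0/7$. ∎

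It remains to construct the connections. We use the Borsuk-Ulam theorem for circle actions [FHR]:

**(BU)** *Let a circle act unitarily on $\mathbf C^d$ and on $\mathbf C^{d-1}$, with all weights non-zero. Then every continuous equivariant map from the unit sphere of $\mathbf C^d$ to $\mathbf C^{d-1}$ has a zero.*

If a connection were missing, we could build a map without zeros by means of the next lemma, which is proved in the Appendix. A *polynomial* on $\mathcal U$ means a polynomial in finitely many of the $u_n,\bar u_n$.

**Lemma 3.6.** *Let $K$ be $G$ or a circle in $G$, of dimension $g$, acting diagonally on $\mathbf C^l$. Let $X\subset\mathcal U$ be compact and $K$-invariant, let $f:\mathcal U\to\mathbf C^l$ be an equivariant polynomial, and set $Z=X\cap f^{-1}(0)$. Assume that*

*(i) each point of $Z$ has a finite isotropy group in $K$, which acts trivially on $\mathbf C^l$;*

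*(ii) some neighborhood of $Z$ in $X$ has dimension at most $2l+g-1$.*

*Then some equivariant polynomial $\mathcal U\to\mathbf C^l$ has no zero on $X$.*

Call a compact $G$-invariant set $\Omega$ *$\sigma$-limited* if $F_t\Omega=\Omega$ and all its stationary points are non-zero and have $|q|\le\sigma$. Write $I=\{n:|q_n|\le\sigma\}$ and $d=d(\sigma)$. Each point of $\Omega$ lies on a complete orbit in $\Omega$. So (F2), (F3) and Lemma 2.2(a) give

$$\dim\Omega\le2d-1.\tag{3.2}$$

**Lemma 3.7.** *Let $\Omega$ be $\sigma$-limited, with $d\ge2$. Let $X\subset\Omega$ be closed, $G$-invariant and forward invariant, and suppose that $s_{q_j}\notin X$ for some $j\in I$. Then there are an integer $P\ge1$ and a polynomial $f=(f_n)_{n\in I\setminus\{j\}}$ without zeros on $X$, such that $G$ multiplies $f_n$ by $e^{iP(\alpha+n\beta)}$.*

**Proof.** Let $Z=\{u\in X\mid u_n=0\text{ for all }n\in I\setminus\{j\}\}$. The orbit of a single mode $ce^{iq_nx}$ tends to zero or to $Gs_{q_n}$. Such a point can therefore belong to $X$ only if $c\neq0$ and $n\in I\setminus\{j\}$.

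Hence each $u\in Z$ has two non-zero coefficients $u_n,u_{n'}$. Its isotropy group consists of elements whose order divides $n-n'$. By compactness, finitely many pairs $(n,n')$ suffice for all of $Z$. Let $P$ be a common multiple of their differences, and apply Lemma 3.6 to $(u_n^P)_{n\in I\setminus\{j\}}$, with $g=2$ and $l=d-1$. Condition (ii) follows from Eq.(3.2). ∎

**Proof of Theorem 3.2.** In $\mathcal E_M$ we have

$$M\delta<\delta_c<2q_0\le(M+1)\delta.$$

The circle $K=\{\alpha=0\}$ fixes $s_{q_0}$. By Eq.(2.1), the unstable space of $s_{q_0}$ is $\mathbf C^M$, and $K$ acts on it with weights $1,\dots,M$. The local unstable manifold is an equivariant graph over this space. Let $\Sigma$ be the part of the graph over a small sphere. Then $H<h(q_0)$ on $\Sigma$.

The case $M=1$ now follows from Theorem 3.1, so assume $M\ge2$. The lattice points in $(-q_0,q_0)$ are $q_1,\dots,q_M$, and their largest modulus is $\sigma=-q_M$. By Theorem 3.1, the set $\Omega=\omega(G\Sigma)$ is $\sigma$-limited, with $I=\{1,\dots,M\}$.

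(a) Suppose that $s_{q_j}\notin\Omega$, and take $f$ from Lemma 3.7 with $X=\Omega$. By (F1), the map $f\circ F_t:\Sigma\to\mathbf C^{M-1}$ has no zero for large $t$. It is $K$-equivariant with weights $Pn\ne0$, which contradicts (BU). So $s_{q_j}\in\Omega$. As $\mathcal B(q_j)$ is open and $G$-invariant, it meets $\Sigma$.

(b) The mode $m=m_{q_M,\Delta}$ exists by Eq.(2.3), and it is saturated. Suppose that $m\notin\Omega$. Then Corollary 2.4 improves Eq.(3.2) to $\dim\Omega\le2M-2$.

Every $u\in\Omega$ has a non-zero coefficient $u_n$ with $n\ne0$, since $H(ce^{iq_0x})\ge h(q_0)$. By compactness, the orders of the isotropy groups in $K$ all divide some integer $P$. Apply Lemma 3.6 with $X=\Omega$, $g=1$, $f=0$, and $K$ acting on $\mathbf C^{M-1}$ with weight $P$. As in (a), the resulting map contradicts (BU).

Thus $m=\lim F_{t_i}u^{(i)}$, with $t_i\to\infty$ and $u^{(i)}\to u\in G\Sigma$. Since $H$ decreases along orbits, $H(F_tu)=\lim_iH(F_tu^{(i)})\ge H(m)$ for every $t$. Moreover, $u$ is not in the basin of a stable wave, for otherwise $F_{t_i}u^{(i)}$ would approach the circle of that wave. By Corollary 2.4, the limit of $F_tu$ lies in $Gm$. Applying a symmetry, we may take $u\in\Sigma$. ∎

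**Proof of Proposition 3.3.** Put $\sigma=|q|<1$. Let $\Sigma$ be a small sphere in the span $\mathbf C^d$ of the modes $e^{iq_nx}$, $n\in I$. Then $H<0$ on $\Sigma$, and $\Omega=\omega(\Sigma)$ is $\sigma$-limited by Lemma 2.3.

Let $X$ be the closure of the union of those orbits in $\Omega$ which converge backward to $Gm$. Since $\mathcal B(q_j)$ is open, it suffices to show that $s_{q_j}\in X$.

If this fails, Lemma 3.7 gives a map $f:\mathcal U\to\mathbf C^{d-1}$ without zeros on $X$. Its zeros in $\Omega$ lie in the relatively open set $\Omega\setminus X$. By (F2), (F3) and Corollary 2.4,

$$\dim(\Omega\setminus X)\le2d-2.$$

We now keep only the phase symmetry $K=\{\beta=0\}$, which acts freely on $\Omega$. Lemma 3.6, with $g=1$ and $l=d-1$, gives a $K$-equivariant map $\tilde f$ of weight $P$ with no zero on all of $\Omega$. For large $t$, the map $\tilde f\circ F_t:\Sigma\to\mathbf C^{d-1}$ contradicts (BU). ∎

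## 4. The Swift-Hohenberg Equation

We turn to the real equation

$$\partial_tU=\big(3\varepsilon^2-(1+\partial_x^2)^2\big)U-U^3,\tag{4.1}$$

and put $\kappa=\sqrt3\,\varepsilon/2$. For $p$ in a compact subset of $(-1,1)$ and small $\varepsilon$, it has stationary rolls $S_p(x)=R((1+\kappa p)x)$, where

$$R(\theta+\pi)=-R(\theta),\qquad R(\theta)=2\varepsilon\sqrt{1-p^2}\cos\theta+\mathcal O(\varepsilon^2)$$

uniformly [CE].

Nonlinear stability of rolls under localized perturbations is due to Schneider [Sch]. Here we need a basin of attraction, for periodic perturbations, whose rescaled size is independent of $\varepsilon$. We obtain it from a $\mathcal C^1$ comparison of the two semiflows, in the spirit of [MSZ].

**Theorem 4.1.** *Let $q_0$ and $q$ be as in Theorem 3.5, and let $\rho>0$. For all sufficiently small $\varepsilon>0$, Eq.(4.1) has a spatially periodic solution with $\|U(\cdot,0)-S_{q_0}\|_{L^\infty}\le\rho\varepsilon$ which converges uniformly, as $t\to\infty$, to a translate of $S_{q_\varepsilon}$. Here $q_\varepsilon=q+\mathcal O(\varepsilon)$.*

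**Proof.** Take $\delta$ as in the definition of $q_0\rightsquigarrow q$, with $q=q_0-j\delta$. Choose an integer $N$ and $\delta_\varepsilon=\delta+\mathcal O(\varepsilon)$ such that $1+\kappa q_0=(N+\frac12)\kappa\delta_\varepsilon$. Set $p_n=q_0-n\delta_\varepsilon$ and $q_\varepsilon=p_j$. With $y=\kappa\delta_\varepsilon x$ and $\tau=3\varepsilon^2t$, the solutions which change sign under $y\mapsto y+2\pi$ can be written as

$$U=2\varepsilon\operatorname{Re}\big(Ae^{i(N+1/2)y}\big),\qquad A=\sum_{n\le N}a_n(\tau)e^{-iny}.$$

Eq.(4.1) is then exactly

$$\partial_\tau A=\mu^\varepsilon A-\Pi_N\Big(|A|^2A+\tfrac13\chi A^3+\bar\chi|A|^2\bar A+\tfrac13\bar\chi^2\bar A^3\Big).\tag{4.2}$$

Here $\chi=e^{i(2N+1)y}$, the operator $\Pi_N$ projects on the modes $n\le N$, and $\mu^\varepsilon$ is the multiplier $\mu_n^\varepsilon=1-p_n^2(1+\kappa p_n/2)^2$.

Put $\mu_n^\varepsilon=1-p_n^2$ for $n>N$. Then Eq.(4.2) defines a local semiflow $F_\tau^\varepsilon$ on $H^1(\mathbf R/2\pi\mathbf Z)$ which preserves the range of $\Pi_N$. We identify this Sobolev space with $\mathcal U$ through $u(\xi)=e^{iq_0\xi}A(\delta\xi)$.

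**Convergence of the semiflows.** Multiplication by $\chi$, $\bar\chi$ or $\bar\chi^2$, and the operator $1-\Pi_N$, all have norm $\mathcal O(N^{-1/2})$ from $H^1$ to $H^{-1/2}$. So the nonlinearity tends to $|A|^2A$ as a map $H^1\to H^{-1/2}$, in $\mathcal C^1$ on bounded sets.

Next, $\mu_n^\varepsilon\le1-p_n^2/4$, because $1+\kappa p_n>0$ for $n\le N$. Also $\mu_n^\varepsilon\to1-q_n^2$ for each $n$. On bounded time intervals, the linear semigroups therefore converge strongly on $H^1$. As maps $H^{-1/2}\to H^1$ they are bounded by $C\tau^{-3/4}$, and they converge in norm for each $\tau>0$.

Apply Duhamel's formula and the singular Gronwall inequality [He, Lemma 7.1.1] to Eq.(4.2) and to its linearization. For fixed $\tau>0$, if $\varepsilon\to0$ and $A^\varepsilon\to A$, we obtain

$$F_\tau^\varepsilon A^\varepsilon\to F_\tau A,\qquad\|DF_\tau^\varepsilon(A^\varepsilon)-DF_\tau(A)\|\to0.\tag{4.3}$$

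**A uniform basin.** The translates of $S_{q_\varepsilon}$ form a closed curve $C_\varepsilon$ of fixed points of $F_\tau^\varepsilon$. The stationary equation shows that the harmonics $R_l$ of the roll satisfy $\sum_{l\ge3}l^8|R_l|^2=\mathcal O(\varepsilon^6)$. They enter $A$ with amplitude $R_l/\varepsilon$ at an index $|n|=\mathcal O(l/\varepsilon)$. Hence $C_\varepsilon$ converges to $C_0=Gs_q$ as a $\mathcal C^1$ curve in $H^1$.

Since $s_q$ is stable in $\mathcal U$, we can choose $\tau_0$ so that $DF_{\tau_0}$ has norm at most $1/4$ on the normal spaces of $C_0$. There is then an $r>0$ such that, for all small $\varepsilon$,

$$\|F_{\tau_0}^\varepsilon A-e\|\le\tfrac12\|A-e\|\tag{4.4}$$

whenever $e$ is a point of $C_\varepsilon$ nearest to $A$ and $\|A-e\|\le r$. Indeed, along any sequence with $\varepsilon\to0$ and $\|A-e\|\to0$, the direction of $A-e$ becomes normal to $C_0$. By Eq.(4.3), the ratio of the two norms in Eq.(4.4) has upper limit at most $1/4$.

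Under iteration of $F^\varepsilon_{\tau_0}$, the distance to $C_\varepsilon$ and the length of the steps decrease geometrically. So every orbit which comes within $r$ of $C_\varepsilon$ converges to a point of it.

**Conclusion.** Choose $A\in\mathcal B(q)$ with $\|A-\sqrt{1-q_0^2}\|_{L^\infty}<\rho/4$, and start Eq.(4.2) at $\Pi_NA$. For small $\varepsilon$, the initial bound holds. By Eq.(4.3), the solution is within $r$ of $C_\varepsilon$ at some fixed time. ∎

## Appendix

**Proof of Lemma 2.1.** By complex conjugation we may take $q,q'>0$. For $J>0$, set $V_J(r)=J^2/(2r^2)+r^2/2-r^4/4$, and consider the action

$$\mathcal A=\int_0^T(|u|')^2dx=\oint\sqrt{2(E-V_J(r))}\,dr>0.$$

Differentiation gives the classical identity $d\mathcal A=T\,dE-\Phi\,dJ$. The energy density equals $|u'|^2-E$, so $H=\mathcal A/T+Jq-E$. Therefore

$$dH=J\,dq+\frac{\mathcal A}{2\pi}\,d\Delta.\tag{A.1}$$

This extends by continuity to $J=0$.

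For (a), increase $\tilde\Delta$ from $\Delta'$ to $\Delta$ with $\tilde q=\max(q',\tilde\Delta/2)$, and then increase $\tilde q$ to $q$. This path stays in the region (2.3), and $H$ increases along it.

For (b), fix $q$ and let $\Delta$ decrease to $\delta_c(q)>0$. By Eq.(A.1), $H$ decreases strictly. Along a subsequence, the solutions converge in $\mathcal C^2_{\rm loc}$ to a solution with periodic modulus and $(J,E)\in\partial D$. The limit is not zero, since $\Delta\to2$ when $(J,E)\to0$. It is therefore a plane wave, and its wave-number is $q$ by continuity. Thus $H$ decreases to $h(q)$. ∎

**Proof of Lemma 2.2.** For a plane wave, each $k$ counted in Eq.(2.2) has $k\delta<2|q|$. It gives a lattice point $q-k\delta\operatorname{sign}q$ in $(-|q|,|q|)$, and (a) follows.

A real mixed mode $u$ has $k$ zeros per period $L$, and $d(|q|)=k+1$. Its Hessian splits into

$$\mathcal L_-=-\partial_x^2-1+u^2,\qquad\mathcal L_+=\mathcal L_-+2u^2,$$

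acting on real functions with periodic or antiperiodic boundary conditions. Since $\mathcal L_-u=0$, oscillation theory shows that $\mathcal L_-$ has at most $k+1$ non-positive eigenvalues, of which at most $k$ are negative. The eigenvalues of $\mathcal L_+$ are strictly larger, so at most $k$ of them are non-positive. Hence $\iota\le2k+1$, which proves (a) and (b) in this case.

Now let $u=re^{i\varphi}$ with $J\neq0$, so that $\varphi'=J/r^2$ and $r''=J^2/r^3-r+r^3$. The coordinate $y=\varphi(x)/q$ is increasing and satisfies $y(x+L)=y(x)+L$. Write $w=r(x)g(y)$ with $g\in\mathcal U$. Integration by parts gives

$$Q(w)=\frac Jq\int_0^L\big(|g'|^2-q^2|g|^2\big)dy+2\int_0^L(\operatorname{Re}\bar uw)^2dx.$$

This is positive definite on the functions $g=ce^{iqy}+\sum_{|q_n|>|q|}g_ne^{iq_ny}$ with $c\in\mathbf R$. They form a subspace of codimension $2d(|q|)-1$, which proves (a).

For (b), write instead $w=(\rho+ir\psi)e^{i\varphi}$, with $\rho,\psi$ real and $L$-periodic. Then

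$$Q(w)=\int_0^L(r\psi'+2\varphi'\rho)^2dx+\int_0^L\big(\rho'^2+(3r^2-1-3J^2/r^4)\rho^2\big)dx.$$

The Hill operator in the second integral annihilates $r'$, which has $2k$ zeros per period. It therefore has at most $2k+1$ non-positive eigenvalues. The form $Q$ is positive definite when $\rho$ is orthogonal to the corresponding eigenfunctions and $\psi$ has mean zero. This proves (b).

For (c), let $u(x;J,E)$ be the mixed mode which is real and positive at $x=0$, with maximal modulus there. It depends smoothly on $(J,E)\in D$, and $u(x+kT)=(-1)^ke^{ik\Psi}u(x)$. Denoting by a dot the derivative in any non-zero direction of the $(J,E)$ plane, we find

$$e^{-iq_0L}\dot u(x+L)-\dot u(x)=k\big(i\dot\Psi u(x)-\dot Tu'(x)\big).$$

The right side is not identically zero, because $(\dot T,\dot\Psi)\ne0$ and $iu,u'$ are linearly independent. Thus the four-dimensional solution space of the linearized ODE contains a plane which meets $\mathcal U$ only at zero. The kernel has dimension at most two, and it contains $iu$ and $u'$. ∎

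**Proof of Lemma 2.3.** For $u\in\mathcal U\setminus\{0\}$, choose $a$ with $u(a)\ne0$. Let $\mathcal Z(\theta)$ be the number of sign changes of $w_\theta=\operatorname{Re}(e^{-i\theta}u)$ on $(a,a+L)$, and define

$$\nu(u)=\frac1L\int_0^\pi\mathcal Z(\theta)\,d\theta.$$

This does not depend on $a$, since translating a subinterval by $L$ only shifts $\theta$. By Fatou's lemma, $\nu$ is lower semicontinuous. If $u=re^{i\varphi}$ is smooth and has no zero, the area formula shows that $\nu(u)$ is at most the mean of $|\varphi'|$, with equality for strictly monotone $\varphi$. It follows that $\nu=|q|$ for every non-zero stationary solution; for real solutions one counts the zeros directly.

We first show that $\nu\le\sigma$ on $\Sigma$. Let $d=d(\sigma)$, and let $\bar q$ be the midpoint of the extreme lattice points in $[-\sigma,\sigma]$. Factoring a homogeneous polynomial, we can write any $u\in\Sigma$ as

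$$u=e^{i\bar qx}\prod_{l=1}^{d-1}\big(a_le^{i\delta x/2}+b_le^{-i\delta x/2}\big),$$

up to a constant factor. If $|a_l|\ne|b_l|$, the $l$-th factor traces an ellipse centered at the origin, so its phase is monotone with mean slope $\pm\delta/2$. Thus $\nu(u)\le|\bar q|+(d-1)\delta/2\le\sigma$. The remaining cases follow by semicontinuity.

Next we show that $\nu$ does not increase along the solution, which is never identically zero because $H<0$. Each $w_\theta$ solves the real linear equation

$$\partial_tw=\partial_x^2w+(1-|u|^2)w.$$

By Sturm's theorem [Ma, A], its number of sign changes does not increase on a circle, nor on an interval at whose ends it does not vanish. If $e^{iq_0L}=\pm1$, we apply this on the circle of length $2L$.

Otherwise, fix $t_0\ge0$. The function $u(\cdot,t_0)$ is real analytic. It is not a multiple of a real function, since $e^{iq_0L}\notin\mathbf R$. So $\operatorname{Im}\bar uu'\neq0$ at some point. The implicit function theorem gives a smooth curve $x=\xi(t)$, for $t$ near $t_0$, along which $u\ne0$ and $\arg u$ is constant. Except for two values of $\theta$, the function $w_\theta$ does not vanish at $\xi(t)$ or at $\xi(t)+L$. Sturm's theorem in the coordinate $x-\xi(t)$ shows that $\nu$ is non-increasing near $t_0$.

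Finally, $H<0$ on $\omega(\Sigma)$, and semicontinuity gives $\nu\le\sigma$ there. ∎

**Proof of Lemma 3.4.** This is a form of the classical inclination lemma. By Lemma 2.2(c), the torus $Gm$ is normally hyperbolic. An orbit converging backward to $m$ therefore lies in the strong unstable manifold of $m$. Its local part $W$ is a graph over the unstable space $\mathcal U^+$, and consists of the points with a backward orbit that stays near $m$ and converges exponentially.

Let $z$ be the given point and $O$ a neighborhood of $z$. Using the symmetry, we may assume that $z_n=F_nz\to m$, and that $W\cap\mathcal B(q)$ accumulates at $m$.

Use the equivalent norm $(Q(w)+2\|w\|_{L^2}^2)^{1/2}$, and let $\Pi$ be the spectral projection on $\mathcal U^+$. Then $DF_1(m)$ expands $\mathcal U^+$ and has norm at most one on $\ker\Pi$. By a *disc of radius $\epsilon$ at $v$* we mean a set

$$\{v+a+g(a)\mid a\in\mathcal U^+,\ \|a\|\le\epsilon\},$$

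where $g$ is 1-Lipschitz, takes values in $\ker\Pi$, and $g(0)=0$.

Near $m$, the map $F_1$ differs from its linearization by a map with small Lipschitz constant. So there are $r>0$ and $\lambda>1$ with the following property. If $\|v-m\|\le r$ and $\epsilon\le r$, then $F_1$ expands $\Pi$-components of differences on such a disc by at least $\lambda$, and the image contains a disc of radius $\lambda\epsilon$ at $F_1v$.

Choose $n_0$ with $\|z_n-m\|\le r$ for $n\ge n_0$. The operator $DF_{n_0}(z)$ has dense range, by backward uniqueness for the adjoint linearized equation [He, Section 7.3]. Hence $F_{n_0}(O)$ contains a small disc at $z_{n_0}$. For all large $n$ we thus obtain discs $D_n\subset F_n(O)$ of radius $r$ at $z_n$, with $D_{n+1}\subset F_1(D_n)$.

Take $y\in W\cap\mathcal B(q)$ close to $m$, and let $y_n\in D_n$ satisfy $\Pi(y_n-z_n)=\Pi(y-m)$. The preimage of $y_n$ in $D_{n-i}$ lies within $2r\lambda^{-i}$ of $z_{n-i}$. By compactness of $F_1$ and a diagonal argument, a subsequence of $y_n$ converges to a point whose $i$-th preimage lies within $2r\lambda^{-i}$ of $m$, for all $i$. This point belongs to $W$ and has the same projection as $y$, so it equals $y$. Since $\mathcal B(q)$ is open, it contains some $y_n$, and therefore it meets $O$. ∎

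**Proof of Lemma 3.6.** Let $u\in Z$. By duality, a character of $K$ which is trivial on the isotropy group of $u$ belongs to the group generated by the characters of the non-zero coefficients $u_n$. So some monomial in the $u_n,\bar u_n$ transforms by this character and does not vanish at $u$.

By (i) and compactness, there are therefore equivariant polynomials $\psi_1,\dots,\psi_R$ whose values span $\mathbf C^l$ over $\mathbf R$ at every point of a neighborhood $O$ of $Z$ in $X$. By (ii) we may assume $\dim O\le2l+g-1$. For small $a\in\mathbf R^R$, all zeros in $X$ of $f_a=f+\sum a_i\psi_i$ lie in $O$. Consider

$$Y=\{(u,a)\in O\times\mathbf R^R\mid f_a(u)=0\}.$$

Locally on $Y$, some $2l$ of the $a_i$ are Lipschitz functions of $u$ and of the other $a_i$. Hence $\dim Y\le R+g-1$, and the Hausdorff measure $\mathcal H^{R+g}(Y)$ is zero. Eilenberg's inequality [F, 2.10.25],

$$\int^*\mathcal H^g(Y_a)\,da\le C\,\mathcal H^{R+g}(Y),$$

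shows that the fiber $Y_a$ has $\mathcal H^g(Y_a)=0$ for almost every $a$.

On the other hand, finite isotropy is an open condition. If $a$ is small and $f_a$ has a zero in $X$, then $Y_a$ contains a $K$-orbit with finite isotropy. Suitable $g$ Fourier coefficients map this orbit onto a product of $g$ circles, so $\mathcal H^g(Y_a)>0$. Thus $f_a$ has no zero on $X$ for almost every small $a$. ∎

## References

[A] S. Angenent, The zero set of a solution of a parabolic equation, *J. reine angew. Math.* 390 (1988), 79–96.

[AACS] A. Asch, M. Avery, A. Cortez, A. Scheel, Slow passage through the Busse balloon – predicting steps on the Eckhaus staircase, arXiv:2309.14959.

[BF] P. Brunovský, B. Fiedler, Connecting orbits in scalar reaction diffusion equations, *Dynamics Reported* 1 (1988), 57–89.

[Bü] M. Büger, Torsion numbers, a tool for the examination of symmetric reaction-diffusion systems related to oscillation numbers, *Discrete Contin. Dyn. Syst.* 4 (1998).

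[CE] P. Collet, J.-P. Eckmann, *Instabilities and Fronts in Extended Systems*, Princeton University Press, 1990.

[EGW] J.-P. Eckmann, Th. Gallay, C. E. Wayne, Phase slips and the Eckhaus instability, *Nonlinearity* 8 (1995), 943–961.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FHR] E. Fadell, S. Husseini, P. Rabinowitz, Borsuk-Ulam theorems for arbitrary $S^1$ actions and applications, *Trans. Amer. Math. Soc.* 274 (1982), 345–360.

[GH] Th. Gallay, M. Hărăguş, Orbital stability of periodic waves for the nonlinear Schrödinger equation, *J. Dynam. Differential Equations* 19 (2007), 825–865; arXiv:math/0609027.

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[KMY] S. Kosugi, Y. Morita, S. Yotsutani, Global bifurcation structure of a one-dimensional Ginzburg-Landau model, *J. Math. Phys.* 46 (2005), 095111.

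[Ma] H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, *J. Fac. Sci. Univ. Tokyo* 29 (1982), 401–441.

[MM] K. Mischaikow, Y. Morita, Dynamics on the global attractor of a gradient flow arising from the Ginzburg-Landau equation, *Japan J. Indust. Appl. Math.* 11 (1994), 185–202.

[MSZ] A. Mielke, G. Schneider, A. Ziegra, Comparison of inertial manifolds and application to modulated systems, *Math. Nachr.* 214 (2000), 53–69.

[Sch] G. Schneider, Diffusive stability of spatial periodic solutions of the Swift-Hohenberg equation, *Comm. Math. Phys.* 178 (1996), 679–702.

[Si] L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983), 525–571.

[Tr] M. I. Tribelsky, The Eckhaus instability: from initial to final stages, arXiv:2510.19603.
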